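\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\CA}{C_{\alpha}(\ell,m)}
\newcommand{\CB}{C_{\alpha'}(\ell-1,m)}

\begin{document}

\title[Minimum Distance of Schubert Codes]{A Short Proof of the Minimum Distance Formula for Schubert Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimum distance of the Schubert code $\CA$ is $q^{\delta(\alpha)}$, where $\delta(\alpha)$ is the dimension of the underlying Schubert variety. This was proved by Xiang, and again by Ghorpade and Singh and by Datta, Dutta and Johnsen. We give a proof by a single double count, which uses only linear algebra and needs no division into cases. The case of equality in this count leads to a short proof of the classification of minimum weight codewords, recently obtained by Khaneja and Singh, and of the further assertions in the theorem of Ghorpade and Singh.
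\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be an $m$-dimensional vector space over the finite field $\Fq$, and let $1\le \ell\le m$. Evaluating alternating $\ell$-forms on the $\ell$-dimensional subspaces of $V$ produces the \emph{Grassmann code} $C(\ell,m)$. Nogin \cite{N} proved that its minimum distance is $q^{\ell(m-\ell)}$ and that this weight is attained exactly by the decomposable forms. If one evaluates only on the Schubert variety indexed by a sequence $\alpha=(\alpha_1,\dots,\alpha_\ell)$ with $1\le\alpha_1<\dots<\alpha_\ell\le m$, one gets the \emph{Schubert code} $\CA$ of Ghorpade and Lachaud \cite{GL}. They conjectured the formula
\begin{equation}\label{eq:mdc}
d(\CA)=q^{\delta(\alpha)},\quad\text{where}\quad \delta(\alpha):=\sum_{i=1}^{\ell}(\alpha_i-i),
\end{equation}
and proved the inequality $\le$.

The case $\ell=2$ of \eqref{eq:mdc} is due to Chen \cite{C} and to Guerra and Vincenti \cite{GV}, the case of Schubert divisors to Ghorpade and Tsfasman \cite{GT}, and the general case to Xiang \cite{X}. Ghorpade and Singh \cite[Thm.~3.6]{GS} gave a coordinate-free proof, along with necessary conditions for a codeword to have minimum weight. Their proof uses two lemmas of Xiang and a weight inequality derived from them, and then treats four cases. They also conjectured that the minimum weight codewords are those given by Schubert decomposable forms. Datta, Dutta and Johnsen \cite{DDJ}, working with decompositions of a Schubert variety into smaller ones, gave another proof of \eqref{eq:mdc} and proved this conjecture for $q$ large in terms of $\ell$. Khaneja and Singh \cite{KS} then proved it for all $q$, building on \cite[Thm.~3.6]{GS} and the lemmas behind it.

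Our purpose is to give simpler proofs; the statements themselves are not new. The idea is as follows. Given a form $f$ with nonzero codeword, we fix all but the last argument of $f$ so as to get a nonzero linear functional, and consider the affine hyperplane $T$ on which this functional equals $1$. Induction in $V/\langle x\rangle$ shows that each $x\in T$ lies in many subspaces of the support of $f$. On the other hand, an $\ell$-dimensional subspace contains at most $q^{\ell-1}$ points of $T$. Comparing the two counts gives \eqref{eq:mdc}. This is done in Section~\ref{sec:dist}. In Section~\ref{sec:min} we examine the case of equality, and obtain the classification of \cite{KS} and all the remaining assertions of \cite[Thm.~3.6]{GS}. No result from the papers cited is assumed.

Contracting a form with a vector $x$ and passing to $V/\langle x\rangle$ is a familiar device for Grassmann codes. It goes back to Nogin \cite{N}, and a recursive weight formula of this kind for arbitrary subsets of the Grassmannian is given by Cardinali and Giuzzi \cite[Lem.~2.2]{CG}. The proofs in \cite{X,GS}, which are the closest to ours, also contract with a vector, but apply the induction hypothesis to the truncated flag inside $V$. What we add is the use of a flag in $V/\langle x\rangle$ that depends on the position of $x$, together with the restriction of the count to $T$.

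In geometric terms, \eqref{eq:mdc} says that a hyperplane of the Pl\"ucker space which does not contain the Schubert variety misses at least $q^{\delta(\alpha)}$ of its $\Fq$-rational points, and that this bound is sharp.

\section{Preliminaries}\label{sec:prelim}

\subsection{Schubert Varieties}
Let $A$ be a partial flag $A_1\subset\dots\subset A_\ell$ in $V$ with dimension sequence $\alpha$, so that $\dim A_i=\alpha_i$. Put $A_0:=\{0\}$ and $\alpha_0:=0$. The \emph{Schubert variety} of $A$ is
\[
\Omega(A):=\{L\subseteq V:\ \dim L=\ell \text{ and } \dim(L\cap A_i)\ge i \text{ for } 1\le i\le \ell\}.
\]
Choosing vectors one at a time, we see that $L\in\Omega(A)$ if and only if $L$ has an \emph{adapted basis}, that is, a basis $v_1,\dots,v_\ell$ with $v_i\in A_i$ for all $i$. Note that $\alpha_i-i$ is nondecreasing in $i$. We write $\alpha':=(\alpha_1,\dots,\alpha_{\ell-1})$, so that $\delta(\alpha')=\delta(\alpha)-(\alpha_\ell-\ell)$.

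\subsection{Schubert Codes}
Fix an ordered basis of each $L\in\Omega(A)$. For an alternating $\ell$-form $f$ on $V$, let $c_f$ be the list of values of $f$ on these bases. The \emph{Schubert code} $\CA$ consists of all the words $c_f$. The Hamming weight $\wt(c_f)$ is the cardinality of the \emph{support}
\[
W(f):=\{L\in\Omega(A): f \text{ does not vanish identically on } L\},
\]
and $d(\CA)$ is the least weight of a nonzero codeword. By using adapted bases, we see that $c_f=c_h$ if and only if $f$ and $h$ agree on $A_1\times\dots\times A_\ell$.

For $x\in V$, define an alternating $(\ell-1)$-form $f_x$ by
\[
f_x(v_1,\dots,v_{\ell-1}):=f(v_1,\dots,v_{\ell-1},x).
\]
It vanishes when an argument is a multiple of $x$, so it can also be regarded as a form on $V/\langle x\rangle$. For linear functionals $\lambda_1,\dots,\lambda_\ell$ on $V$, the form $h=\lambda_1\wedge\dots\wedge\lambda_\ell$ is given by $h(v_1,\dots,v_\ell)=\det(\lambda_i(v_k))$. If $h\ne0$, then $h$ is called \emph{decomposable}, and its \emph{kernel} is $V_h:=\bigcap_i\ker\lambda_i$. Thus $h(v_1,\dots,v_\ell)\neq0$ exactly when $v_1,\dots,v_\ell$ map to a basis of $V/V_h$.

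In \cite{GS}, codewords are indexed by elements $\varphi$ of $\bigwedge^{m-\ell}V$. The two conventions are matched by the isomorphism sending $\varphi$ to the form $f$ with values $\varphi\wedge v_1\wedge\dots\wedge v_\ell\in\bigwedge^mV\cong\Fq$. It sends $\varphi\wedge x$ to $\pm f_x$ and decomposable elements to decomposable forms, the annihilator corresponding to the kernel.

\section{Minimum Distance of Schubert Codes}\label{sec:dist}

We start with a standard observation about the members of $\Omega(A)$ through a given vector.

\begin{lemma}\label{lem:quot}
Let $\ell>1$ and $x\in A_j\setminus A_{j-1}$, where $1\le j\le\ell$. The images in $V/\langle x\rangle$ of $A_1,\dots,A_{j-1},A_{j+1},\dots,A_\ell$ form a partial flag $B_1\subset\dots\subset B_{\ell-1}$ whose dimension sequence $\beta$ satisfies $\delta(\beta)=\delta(\alpha)-(\alpha_j-j)$. The preimage in $V$ of any member of $\Omega(B)$ belongs to $\Omega(A)$.
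\end{lemma}

\begin{proof}
We have $\beta=(\alpha_1,\dots,\alpha_{j-1},\alpha_{j+1}-1,\dots,\alpha_\ell-1)$. This is strictly increasing, and each $A_i$ with $i\ne j$ contributes $\alpha_i-i$ to $\delta(\beta)$. Lift an adapted basis of a member of $\Omega(B)$ to vectors $v_i\in A_i$ ($i\neq j$). Together with $v_j:=x$, they form an adapted basis of the preimage.
\end{proof}

Call linear functionals $\lambda_1,\dots,\lambda_\ell$ on $V$ \emph{triangular} for $A$ if each $\lambda_i$ vanishes on $A_{i-1}$ but not on $A_i$. Such functionals clearly exist. They give the upper bound of \cite{GL}.

\begin{proposition}\label{prop:upper}
If $\lambda_1,\dots,\lambda_\ell$ are triangular for $A$ and $h=\lambda_1\wedge\dots\wedge\lambda_\ell$, then $0<\wt(c_h)\le q^{\delta(\alpha)}$.
\end{proposition}

\begin{proof}
On $A_1\times\dots\times A_\ell$ we have $h(v_1,\dots,v_\ell)=\prod_i\lambda_i(v_i)$, so $c_h\ne0$. There are $\prod_i q^{\alpha_i-1}$ tuples in this product with $\lambda_i(v_i)=1$ for all $i$. Each $L\in W(h)$ is spanned by one of them, obtained by rescaling an adapted basis. It is then spanned by at least $\prod_i q^{i-1}$ of them, since we may add to each $v_i$ any element of $\langle v_1,\dots,v_{i-1}\rangle$. Hence $|W(h)|\le\prod_i q^{\alpha_i-i}$.
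\end{proof}

\begin{theorem}\label{thm:main}
$d(\CA)=q^{\delta(\alpha)}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:upper}, it is enough to prove that $|W(f)|\ge q^{\delta(\alpha)}$ whenever $c_f\ne0$. We use induction on $\ell$, for all spaces and flags at once. Choose $a_i\in A_i$ with $f(a_1,\dots,a_\ell)\neq0$, and put
\[
\lambda(x):=f(a_1,\dots,a_{\ell-1},x)\quad\text{and}\quad T:=\{x\in A_\ell:\lambda(x)=1\}.
\]
Then $|T|=q^{\alpha_\ell-1}$. For $x\in T$, let $N(x)$ be the number of members of $W(f)$ that contain $x$, and let $j$ be the index with $x\in A_j\setminus A_{j-1}$. We claim that
\begin{equation}\label{eq:local}
N(x)\ \ge\ q^{\delta(\alpha)-(\alpha_j-j)}\ \ge\ q^{\delta(\alpha)-(\alpha_\ell-\ell)}.
\end{equation}
The second inequality is clear. If $\ell=1$, the first just says that $\langle x\rangle\in W(f)$. If $\ell>1$, take the flag $B$ of Lemma~\ref{lem:quot}. The image of $a_i$ in $V/\langle x\rangle$ lies in $B_i$ for each $i<\ell$, and $f_x$ takes the value $1$ on these images. By induction, $f_x$ is nonzero on at least $q^{\delta(\beta)}$ members of $\Omega(B)$. Their preimages contain $x$ and belong to $W(f)$, which proves \eqref{eq:local}.

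Each $L\in W(f)$ meets $T$ in either $0$ or $q^{\ell-1}$ points. Counting the pairs $(x,L)$ with $L\in W(f)$ and $x\in L\cap T$, we get
\begin{equation}\label{eq:count}
q^{\ell-1}\,|W(f)|\ \ge\ \sum_{x\in T}N(x)\ \ge\ q^{\alpha_\ell-1}\,q^{\delta(\alpha)-(\alpha_\ell-\ell)}\ =\ q^{\ell-1}\,q^{\delta(\alpha)}.
\end{equation}
This completes the proof.
\end{proof}

\begin{remark}
The proof in \cite{GS} counts pairs $(L',x)$, where $L'$ lies in the Schubert variety of $A_1\subset\dots\subset A_{\ell-1}$ and $f_x$ is nonzero on $L'$. When $x\in A_{\ell-1}$, different $L'$ may give the same subspace $L'+\langle x\rangle$. The fibre estimates and the division into cases there serve to control this overcounting. In $V/\langle x\rangle$ no overcounting occurs, and by \eqref{eq:local} a vector lying deeper in the flag can only improve the bound.
\end{remark}

\section{Schubert Decomposability and Minimum Weight Codewords}\label{sec:min}

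Let
\[
J(\alpha):=\{p: 1\le p<\ell \text{ and } \alpha_{p+1}-\alpha_p\ge2\}\cup\{\ell\}.
\]
Let $r$ be the largest element of $J(\alpha)$ other than $\ell$, with $r:=0$ if there is none. For $\ell>1$ we have $J(\alpha')=(J(\alpha)\setminus\{\ell\})\cup\{\ell-1\}$.

If $i\notin J(\alpha)$, then $A_i$ is a hyperplane in $A_{i+1}$, so $\dim(L\cap A_{i+1})\ge i+1$ implies $\dim (L\cap A_i)\ge i$. Therefore, for an $\ell$-dimensional subspace $L$,
\begin{equation}\label{eq:jumps}
L\in\Omega(A)\iff \dim(L\cap A_p)\ge p\ \text{ for all } p\in J(\alpha).
\end{equation}
Call two flags with dimension sequence $\alpha$ \emph{equivalent} if their $p$th members agree for all $p\in J(\alpha)$. By \eqref{eq:jumps}, they define the same Schubert variety and the same code.

\begin{definition}[{\cite[Def.~2.1]{GS}}]
A decomposable $\ell$-form $h$ is \emph{Schubert decomposable} if $\dim(V_h\cap A_p)=\alpha_p-p$ for all $p\in J(\alpha)$. Equivalently, the image of $A_p$ in $V/V_h$ has dimension $p$ for all $p\in J(\alpha)$.
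\end{definition}

The condition for $p=\ell$ is not listed in \cite[Def.~2.1]{GS}. It holds automatically if $c_h\ne0$, and we include it to rule out the zero codeword.

\begin{lemma}\label{lem:tri}
A form $h$ is Schubert decomposable if and only if $h=\lambda_1\wedge\dots\wedge\lambda_\ell$, where $\lambda_1,\dots,\lambda_\ell$ are triangular for some flag equivalent to $A$.
\end{lemma}

\begin{proof}
Suppose $h$ is such a product and $p\in J(\alpha)$. On $A_p$, the functionals $\lambda_1,\dots,\lambda_p$ are linearly independent and the others vanish. So $h\neq0$ and $V_h\cap A_p$ has codimension $p$ in $A_p$.

Conversely, let $h$ be Schubert decomposable and let $\pi:V\to V/V_h$ be the quotient map. Extend the subspaces $\pi(A_p)$, $p\in J(\alpha)$, to a complete flag $U_1\subset\dots\subset U_\ell$ of $V/V_h$. Put $A_i^*:=A_p\cap\pi^{-1}(U_i)$, where $p$ is the least element of $J(\alpha)$ with $p\ge i$. Then $\pi(A_i^*)=U_i$ and $\dim A_i^*=\alpha_p-p+i=\alpha_i$, and $A^*$ is a flag equivalent to $A$. Triangular functionals for $U$ pull back to triangular functionals for $A^*$, and after rescaling one of them, their wedge product is $h$.
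\end{proof}

The next theorem is \cite[Conj.~5.6]{GS}. The ``if'' part was proved in \cite{GS}, and the ``only if'' part in \cite{KS}. As in \cite[Thm.~6.1]{GS}, we split off one linear factor at a time.

\begin{theorem}\label{thm:class}
A codeword of $\CA$ has minimum weight if and only if it equals $c_h$ for some Schubert decomposable form $h$.
\end{theorem}

\begin{proof}
The ``if'' part follows from Lemma~\ref{lem:tri}, Proposition~\ref{prop:upper} and Theorem~\ref{thm:main}. For the converse, suppose $\wt(c_f)=q^{\delta(\alpha)}$ and use induction on $\ell$. If $\ell=1$, take $h=f$. Let $\ell>1$, let $\lambda$, $T$ and $N(x)$ be as in the proof of Theorem~\ref{thm:main}, and put $H:=A_\ell\cap\ker\lambda$. Equality holds throughout \eqref{eq:count}, and hence in \eqref{eq:local} for every $x\in T$. This has three consequences.
\begin{enumerate}
\item[(a)] Every $L\in W(f)$ meets $T$, so that $L\not\subseteq H$.
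\item[(b)] $N(x)=q^{\delta(\alpha')}$ for every $x\in T$.
\item[(c)] $T\cap A_r=\emptyset$, because $\alpha_j-j<\alpha_\ell-\ell$ for $1\le j\le r$. Thus $A_r\subseteq H$.
\end{enumerate}
By (c), we can replace $A_{r+1},\dots,A_{\ell-1}$ by a chain of subspaces of the same dimensions lying between $A_r$ and $H$. The new flag is equivalent to $A$, so we may keep $\lambda$ and assume that $A_{\ell-1}\subseteq H$.

Fix $x\in T$, and let $v_i\in A_i$ for $1\le i\le \ell$. The vectors $v_1,\dots,v_{\ell-1}$ and $v_\ell-\lambda(v_\ell)x$ all lie in $H$, so $f$ vanishes on this tuple by (a). In other words,
\begin{equation}\label{eq:factor}
f(v_1,\dots,v_\ell)=f_x(v_1,\dots,v_{\ell-1})\,\lambda(v_\ell).
\end{equation}
In particular, the codeword $c_{f_x}$ of $\CB$ is nonzero. Since $x\notin A_{\ell-1}$, the map $L'\mapsto L'+\langle x\rangle$ sends its support injectively to members of $W(f)$ containing $x$. So $c_{f_x}$ has minimum weight, by (b) and Theorem~\ref{thm:main}.

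By induction and Lemma~\ref{lem:tri}, $f_x$ agrees on $A_1\times\dots\times A_{\ell-1}$ with a product $\lambda_1\wedge\dots\wedge\lambda_{\ell-1}$ of functionals that are triangular for a flag equivalent to $A_1\subset\dots\subset A_{\ell-1}$. This flag ends in $A_{\ell-1}$. Appending $A_\ell$ to it gives a flag equivalent to $A$, for which $\lambda_1,\dots,\lambda_{\ell-1},\lambda$ are triangular. Hence $h:=\lambda_1\wedge\dots\wedge\lambda_{\ell-1}\wedge\lambda$ is Schubert decomposable. As $\lambda$ vanishes on $A_{\ell-1}$, equation \eqref{eq:factor} shows that $c_f=c_h$.
\end{proof}

We finish with the assertions that accompany the formula \eqref{eq:mdc} in \cite[Thm.~3.6]{GS}. For $\ell>1$ and an alternating $\ell$-form $f$, consider the subspace
\[
E:=\{x\in A_\ell: c_{f_x}=0 \text{ in } \CB\},
\]
and put $F:=A_\ell\setminus E$, $\ t:=\codim_{A_\ell}E$ and $t':=\codim_{A_{\ell-1}}(E\cap A_{\ell-1})$.

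\begin{corollary}\label{cor:more}
Let $\ell>1$ and let $c_f$ have minimum weight in $\CA$. Then $c_{f_x}$ has minimum weight in $\CB$ for every $x\in F$. Moreover, either {\rm(i)} $t=1$ and $t'=0$, or {\rm(ii)} $t=t'\ge2$, $\alpha_\ell-\alpha_{\ell-1}=1$, and
\begin{equation}\label{eq:GS}
\wt(c_f)=\frac{1}{q^{\ell-1}(q-1)}\sum_{x\in F\setminus A_{\ell-1}}\wt(c_{f_x})+\frac{1}{q^{\ell-1}(q^t-1)}\sum_{x\in F\cap A_{\ell-1}}\wt(c_{f_x}).
\end{equation}
\end{corollary}

\begin{proof}
The statement involves only the values of $f$ on $A_1\times\dots\times A_\ell$. So by Theorem~\ref{thm:class} we may assume that $f$ is Schubert decomposable. Let $\pi:V\to V/V_f$ be the quotient map, and choose $a_i\in A_i$ with $f(a_1,\dots,a_\ell)\ne0$.

For the first assertion we argue as in the proof of \cite[Thm.~5.3]{GS}. If $x\in F$, then $f_x$ is decomposable with kernel $V_f+\langle x\rangle$. For $p\in J(\alpha')$, the image of $A_p$ in the $(\ell-1)$-dimensional space $V/(V_f+\langle x\rangle)$ has dimension at least $p$, because $c_{f_x}\neq0$. It has dimension at most $p$, because either $p=\ell-1$ or $\dim\pi(A_p)=p$. So $f_x$ is Schubert decomposable, and $c_{f_x}$ has minimum weight.

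Next, $\pi(A_{\ell-1})$ has dimension $\ell-1$ or $\ell$. If the dimension is $\ell-1$, then $A_\ell\cap\pi^{-1}(\pi(A_{\ell-1}))$ is a hyperplane in $A_\ell$ that contains $A_{\ell-1}$ and is contained in $E$. Since $a_\ell\notin E$, we get (i).

Suppose instead that $\pi(A_{\ell-1})=V/V_f$. Then $\ell-1\notin J(\alpha)$, so $\alpha_\ell-\alpha_{\ell-1}=1$ and $r\le\ell-2$. We claim that a vector $x\in A_\ell$ lies in $E$ if and only if $\pi(x)\in\pi(A_r)$. Indeed, if $\pi(x)\in\pi(A_r)$ and $v_i\in A_i$, then $\pi(v_1),\dots,\pi(v_r),\pi(x)$ lie in an $r$-dimensional space and are dependent, so $x\in E$. If $\pi(x)\notin\pi(A_r)$, choose $y_{r+1},\dots,y_{\ell-1}\in A_{\ell-1}$ such that $a_1,\dots,a_r,y_{r+1},\dots,y_{\ell-1},x$ map to a basis of $V/V_f$. By \eqref{eq:jumps} applied to $\alpha'$, the first $\ell-1$ of these vectors span a member of the support of $c_{f_x}$, so $x\notin E$. This proves the claim.

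Both $A_\ell$ and $A_{\ell-1}$ map onto $V/V_f$, so the claim gives $t=t'=\ell-r\ge2$. Consequently,
\[
|F\cap A_{\ell-1}|=q^{\alpha_\ell-1-t}(q^t-1)\quad\text{and}\quad |F\setminus A_{\ell-1}|=(q-1)\,q^{\alpha_\ell-1-t}(q^t-1).
\]
Every summand in \eqref{eq:GS} equals $q^{\delta(\alpha')}$. The right side of \eqref{eq:GS} is therefore
\[
q^{\delta(\alpha')}\,q^{\alpha_\ell-\ell-t}\big((q^t-1)+1\big)=q^{\delta(\alpha)},
\]
and (ii) holds.
\end{proof}

\end{document}
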